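\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Exact Patterns in the Structure of Niche-Model Food Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of the number of links, the average trophic
distance and the clustering coefficient of large, sparse food webs in the
niche model. Our main result is a proof that, for $S$ species and any fixed
linkage density $z>1$, the average distance is asymptotic to
$\ln S/\ln\lambda(z)$, where $\lambda$ solves an eigenvalue equation. We show
that $\lambda<2z$ for all $z\ge4$ and that $\lambda\sim2z/\ln z$ for large
$z$. The generalized cascade model has the same limiting degree distributions
and clustering, but its growth rate is $8z/\pi$. The two models thus lie on
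opposite sides of the random-graph value $2z$ and scale differently with $z$.
\end{abstract}

\maketitle

A food web records who eats whom in a community, and a long-standing aim of
ecology is to find quantitative laws that different webs share. Camacho,
Guimer\`a and Amaral \cite{CGA} reported such laws for five quantities: the
distributions of the numbers of prey, predators and links, the average
distance between species, and the clustering coefficient. Their data followed
the niche model of Williams and Martinez \cite{WM}. However, only the first
two laws were derived from the model \cite{CGA2}. The link distribution was
approximated by a convolution that neglects correlations, and the distance and
clustering were simulated \cite{CGA,CGSA,Williams02}. Later work enlarged the
data \cite{Dunne} and showed that a simpler ``generalized cascade model''
reproduces the degree distributions \cite{Stouffer} and three-species
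subgraphs \cite{CSA} of real webs. To our knowledge, the distance law of the
niche model has not been derived. The theory of inhomogeneous random graphs
\cite{BJR} does not cover it, because overlapping diets put a finite fraction
of the species on short cycles.

Here, we derive the three remaining laws. The link distribution and the
clustering coefficient have closed forms. For the distance, we prove the
logarithmic growth observed in Ref.~\cite{CGA}, determine its coefficient, and
show that this coefficient separates the niche model from the generalized
cascade model. We describe the web as a branching process of one-dimensional
clusters. Related descriptions have been used for small-world networks
\cite{BR} and for random graphs with communities \cite{HLS}, and our growth
rate is the Malthusian parameter of a general branching process \cite{Jagers}.

We first recall the model as it is defined in Ref.~\cite{CGA}. Write $a=2z$
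and $\epsilon=a/S$. Each of $S$ independent species has a {\it position} $n$,
uniform in $[0,1]$, and a {\it diet} $I$, which is an interval of length $xn$
with center uniform in $[xn/2,n]$. The variable $x$ has density $b(1-x)^{b-1}$
with $b=1/\epsilon-1$, so $\E x=\epsilon$. A species eats those whose
positions lie in its diet. Let $\mu_n$ be the law of $I$ given $n$. For
$u\le v$,
\begin{equation}
\Prob(u,v\in I\mid n,x)
=\frac{\big|[v-xn/2,\,u+xn/2]\cap[xn/2,\,n]\big|}{n(1-x/2)}
\le 2x\,{\bf 1}\{x\ge v-u\}\,.
\label{cover}
\end{equation}
In particular, $\mu_n(u\in I)\le2\epsilon$. As $\epsilon\to0$, the ratio
$x/\epsilon$ converges in law to an exponential variable $\xi$ of mean one,
and $\Prob(x/\epsilon>y)\le e^{-y/2}$. Therefore, if $u\to u_0\ne n$,
$u/\epsilon\to\infty$ and $(v-u)/\epsilon\to y\ge0$, then
\begin{equation}
\epsilon^{-1}\mu_n(u,v\in I)\to
\E(\xi-y/n)_+\,{\bf 1}\{n>u_0\}=e^{-y/n}\,{\bf 1}\{n>u_0\}\,.
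\label{limit}
\end{equation}

Consider the numbers $k$ of prey and $m$ of predators of a species. Given its
position and diet, each other species is independently a prey with some
probability $p$, a predator with some probability $p'$, and both with
probability at most $2\epsilon p$. By Eq.~(\ref{limit}), $(p,p')/\epsilon$
converges in law to $(n\xi,1-n)$. For fixed $z$ and $S\to\infty$, the Poisson
limit averaged over $\xi$ and $n$ gives
\begin{equation}
p(k,m)=\int_0^1\frac{(an)^k}{(1+an)^{k+1}}\,
\frac{[a(1-n)]^m e^{-a(1-n)}}{m!}\,dn\,.
\label{joint}
\end{equation}
The factorization at fixed $n$ was noted in Ref.~\cite{CGSA}, where it was
used for the correlation coefficient. In the scaling limit $z\to\infty$,
$z/S\to0$, the law of large numbers shows that $s=(k+m)/2z$ converges in law
to $n\xi+1-n$. Its density is
$\int_{(1-s)_+}^1n^{-1}e^{-1+(1-s)/n}dn$, that is,
\begin{equation}
p_{\rm link}(s)=\frac1e\times
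\begin{cases}
{\rm Ei}(1)-{\rm Ei}(1-s), & 0<s<1,\\
E_1(s-1), & s>1,
\end{cases}
\label{link}
\end{equation}
where ${\rm Ei}$ and $E_j$ are the exponential integrals. This function has a
logarithmic peak at $s=1$. The convolution used earlier is bounded and equals
$E_2(s-1)-E_2(s)$ for $s>1$ \cite{CGSA}, so it overestimates the far tail by
the factor $e-1$.

Next, we turn to distances, which are measured along links regardless of
direction. Let $d$ be the average distance over all connected pairs of
species. Split each species into two {\it halves}, its position and its diet,
and join each position to every diet containing it. We call the components of
this bipartite graph {\it guilds}. A path in the web moves within a guild at
unit cost per step, and passes between the two halves of a species at no cost.

Magnify the niche axis by $S$ around a level $u$. Equation~(\ref{limit}) leads
to the following limiting object. Positions form a Poisson process of unit
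rate on the line. Diets form an independent Poisson process, with labels
$n\in(u,1)$, centers $y$ of intensity $dn\,dy/n$, and exponential lengths of
mean $an$. The mean number of diets containing two places a distance $y$ apart
is
\begin{equation}
\Lambda_u(y)=a\int_u^1e^{-y/(an)}\,dn\,.
\end{equation}
A {\it root} of type $(u,\up)$ is an extra position placed in this system. A
root of type $(n,\dn)$ is an extra diet, with exponential length of mean $an$,
placed in the system at a level $u$ uniform in $(0,n)$. Every other member of
the root's guild yields a {\it child}, which represents its other half. A
position yields type $(u,\dn)$, and a diet labeled $n'$ yields type
$(n',\up)$. The {\it delay} of the child is the distance of that member from
the root. Each child is the root of a new, independent guild. For
$0<\theta\le1$, define an operator on continuous functions of the type
$\tau\in[0,1]\times\{\up,\dn\}$ by
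\begin{equation}
T_\theta f(\tau)=\E\sum_{\text{children of }\tau}
\theta^{\rm delay}f({\rm type})\,.
\end{equation}
Let $\rho(\theta)$ be its spectral radius. Let $\zeta$ be the survival
probability of the process started from the two roots $(n,\up)$ and $(n,\dn)$,
with $n$ uniform.

Our main result is the following, for fixed $z$ and $S\to\infty$. {\it If
$\rho(1)\le1$, the largest component of the web has $o(S)$ species, in
probability. If $\rho(1)>1$, which holds for every $z>1$, then $\zeta>0$, the
fraction of species in the largest component tends to $\zeta$, and
\begin{equation}
\frac{d}{\ln S}\to\frac1{\ln\lambda}\quad\text{in probability},
\label{main}
\end{equation}
where $\lambda>1$ is the unique solution of $\rho(1/\lambda)=1$. All but
$o(S^2)$ connected pairs lie at distance $(1+o(1))\ln S/\ln\lambda$. Moreover,
\begin{equation}
\lambda(z)<2z\qquad\text{for all }z\ge4,
\label{below}
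\end{equation}
and, as $z\to\infty$,}
\begin{equation}
\frac{2z}{\lambda(z)}=\ln(2z)-2\ln\ln(2z)-\tfrac12\ln\ln4+o(1)\,.
\label{asym}
\end{equation}
The proof has eight steps. Steps (i)--(iv) analyze $T_\theta$, and steps
(v)--(viii) transfer the results to the web. The letters $c$ and $K$ denote
positive constants, independent of $S$, that may change from line to line.

(i) We begin by bounding the contents of a guild. The mean number of positions
at distance two from a root position is
\begin{equation}
A_2(u)=2\int_0^\infty\big[1-e^{-\Lambda_u(y)}\big]\,dy\,.
\end{equation}
Since $\Lambda_u\le a$ and $2\int\Lambda_u\,dy=a^2(1-u^2)$, concavity gives
$a(1-e^{-a})(1-u^2)\le A_2(u)\le a^2(1-u^2)$. The mean density of diets
labeled $n'$ at distance two from a root $(n,\dn)$ is
\begin{equation}
D_2(n,n')=\frac{a^2\min(n,n')}{1+w}\le2a\,,\qquad w=\frac{ann'}{n+n'}\,.
\end{equation}
Indeed, $u<n'$ with probability $\min(n,n')/n$, and the overlapping diets then
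have mean density $a(n+n')/n'$. By lack of memory an overlap is exponential
with mean $w$, so it contains a position with probability $w/(1+w)$.

For larger distances, grow the guild to the right in rounds of two steps. Let
$Y_j$ be the right end of the region covered after $j$ rounds, and $X_j$ the
rightmost position in that region. Round zero consists of the root alone. Only
a diet that contains $X_j$ and none of $X_0,\dots,X_{j-1}$ can make
$Y_{j+1}>Y_j$. Given the past, such diets form a fresh Poisson process. A
round therefore advances with probability at most $1-e^{-a}$, its mean advance
is at most $A_2(u)/2$, and a failed round ends the growth. The mean number of
positions gained equals the mean advance. The same holds on the left. A root
diet starts to grow only if it contains a position, which has probability at
most $\min(1,an)$.

A diet at distance $t+1$ must contain a position that lies at distance $t$
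when this diet is removed. By the Mecke formula \cite{LP}, the mean number of
such diets with label in $dn$ is at most $a\,dn$ times the mean number of
positions at distance $t$. Summing over rounds, we obtain
\begin{align}
T_\theta f(u,\up)&=A(u)f(u,\dn)+\int_u^1B(u,n)f(n,\up)\,dn\,,\nonumber\\
T_\theta f(n,\dn)&=\int_0^nB'(n,u)f(u,\dn)\,du+\int_0^1D(n,n')f(n',\up)\,dn'\,,
\label{kernel}
\end{align}
with
\begin{equation}
\theta^2A_2\le A\le\sigma A_2\,,\qquad
\kappa\le B,B'\le\kappa(1+\beta)\,,\qquad
D_2\le D/\theta^2\le D_2+a\beta\min(1,an)\,.
\label{bounds}
\end{equation}
Here $\kappa=a\theta$, $\sigma=\theta^2/[1-\theta^2(1-e^{-a})]$ and
$\beta=\sigma A_2(0)$.

(ii) We also need guilds at finite $S$. A {\it free guild} is built from
Poisson positions of intensity $S$ on $[0,1]$ and independent Poisson diets of
intensity $S\,dn\,\mu_n(dI)$. Its root is a position $u$ or a diet drawn from
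$\mu_n$. Each position $v$ in it yields a child $(v,\dn)$, and diets yield
children as before. If $N$ is the number of children, then uniformly in the
type and in large $S$,
\begin{equation}
\Prob(N+S\times{\rm span}>y)\le Ke^{-cy}\,,
\label{tail}
\end{equation}
where the span is the length of axis that the guild covers. To see this, note
that each round now fails with probability at least $e^{-2a}$. Its advance is
at most the total length $H$ of the diets containing one position, and
Eq.~(\ref{cover}) gives $\E e^{cSH}\le\exp\{2S\,\E[x(e^{cSx}-1)]\}$. This
bound tends to one as $c\to0$, uniformly in $S$, so the scaled span has an
exponential tail. The number of positions within $y/S$ of a given place is
Poisson with mean at most $2y$. Given these positions, the number of diets
containing any of them is Poisson with mean at most $2a$ times their number.
Equation~(\ref{tail}) follows. The same argument applies to the limiting
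guild.

Put $\Delta=S^{-1}\ln^2S$. Let $\tau_S\to\tau$, with root positions at least
$2\Delta$. The magnified root and the positions in any bounded window around
it converge in law to their limiting versions. Given the positions, the labels
of the diets covering each consecutive block of them form independent Poisson
processes. Their intensities converge in $L^1$ by Eqs.~(\ref{cover}) and
(\ref{limit}) and inclusion--exclusion. Equation~(\ref{tail}) allows us to
remove the window. For the two {\it degenerate} types $(1,\up)$ and $(0,\dn)$,
the probability of any child simply tends to zero. In all cases the types and
delays of the children converge in law.

Because $\tau_S\to\tau$ was arbitrary, $T_\theta f$ is continuous whenever $f$
is, and the operator of free guilds satisfies
\begin{equation}
T_{\theta,S}f\to T_\theta f\quad\text{uniformly}.
\label{conv}
\end{equation}
For root positions below $2\Delta$, which will never be explored in the web,
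we define the free guild to be the limiting one.

(iii) We now construct an eigenfunction. Let $g(u,\up)=1-u$ and $g(n,\dn)=n$.
Equation~(\ref{bounds}) gives $T_11\le Kg$ and, using $w\le a/2$,
\begin{equation}
T_\theta g(u,\up)\ge\theta^2z(1-u)\big[1-u+2(1-e^{-a})u\big]\,,\qquad
T_\theta g(n,\dn)\ge\theta^2zn\Big[n+\frac{2a}{2+a}(1-n)\Big]\,.
\end{equation}
Thus $\rho(\theta)>0$ always, and $\rho(1)\ge z$ when $z\ge1$.

Write $T_\theta=M+R$, where $M$ is the term containing $A$. Then $M^2=0$, and
$R$ has a bounded kernel. Hence $R$ turns weak $L^2$ convergence into strong
$L^2$ convergence, and strong $L^2$ convergence into uniform convergence. It
follows that $RR$ and $RMR$ are compact, and so is $T_\theta^4$. By the
Krein--Rutman theorem \cite{KR}, $T_\theta^4h_0=\rho^4h_0$ for some nonzero
continuous $h_0\ge0$. Then $h=\sum_{i=0}^3\rho^{-i}T_\theta^ih_0$ satisfies
$T_\theta h=\rho h$.

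The operator $T_\theta$ is norm-continuous in $\theta$ by Eq.~(\ref{tail}),
and the spectral radius is continuous on compact operators. So $\rho(\theta)$
is continuous. Since delays are at least one, $\rho(\theta)/\theta$ is
nondecreasing. This proves that $\lambda$ exists and is unique when
$\rho(1)>1$.

By the lower bounds in Eq.~(\ref{bounds}), a nondegenerate type leads within
two generations to types $(n,\dn)$ with $n>0$. These lead with positive
density to almost all types $(n',\up)$, and then to almost all types
$(n',\dn)$. Thus, for every nonzero continuous $\chi\ge0$,
\begin{equation}
\sum_{i=0}^4T_\theta^i\chi>0\quad\text{at all nondegenerate types}.
\label{irred}
\end{equation}
In particular, $h$ vanishes exactly at the degenerate types. Since
$D_2\ge cnn'$, we have $h(n,\dn)\ge cn$, and then $h(u,\up)\ge cu(1-u)$. As
$h(0,\up)>0$, it follows that $h\ge cg$. Therefore
\begin{equation}
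T_11\le Kh\,.
\label{dom}
\end{equation}

(iv) We can now estimate $\lambda$. Let $f=h(\cdot,\up)$. If
$\rho(\theta)\ge1$, then $h\le T_\theta h$. Replace $B$ and $B'$ by
$\kappa'=\kappa(1+\beta)$ and solve the two Volterra inequalities in
Eq.~(\ref{kernel}), whose resolvent kernels are $\kappa'e^{\kappa'|u-v|}$.
This gives $f\le QDf$, where $Q$ has the kernel
\begin{equation}
Q(u,n)=A(u)\,\delta(u-n)+\kappa'e^{\kappa'|u-n|}A(u\vee n)
+\omega(u)\,\omega(n)\int_{u\vee n}^1e^{2\kappa'v}A(v)\,dv\,.
\label{Q}
\end{equation}
Here $u\vee n=\max(u,n)$ and $\omega(u)=\kappa'e^{-\kappa'u}$. If
$\rho(\theta)\le1$, we obtain in the same way $f\ge QDf$, with
$\kappa'=\kappa$. The integral of $Q$ over both variables is
$q=\int_0^1e^{2\kappa'v}A(v)\,dv$.

Suppose that $a\ge8$ and $\rho(1/a)\ge1$. Integrating $f\le QDf$ yields
\begin{equation}
1\le q\sup D\le\beta\,\frac{e^{2+2\beta}-1}{2+2\beta}\,\frac{2+\beta}{a}\,.
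\label{contra}
\end{equation}
Now $\Lambda_0(y)=aE_2(y/a)$, so $A_2(0)\le2a[1+aE_3(1)]$, with $E_3(1)<0.11$.
Hence $\beta\le2a(1+0.11a)/(a^2-1)<0.48$. The right side of
Eq.~(\ref{contra}) is then below $0.48\times6.2\times0.31<1$. This
contradiction proves Eq.~(\ref{below}).

For Eq.~(\ref{asym}), take $\kappa=\ln a-2\ln\ln a+\nu$, with $\nu$ fixed and
$a\to\infty$. The inequalities
$a(1-v)e^{-y/(av)}\le\Lambda_v(y)\le ae^{-y/a}$ and
$t/(1+t)\le1-e^{-t}\le\min(1,t)$ imply
\begin{equation}
2av\ln[1+a(1-v)]\le A_2(v)\le2a(1+\ln a)\,.
\end{equation}
Hence $\kappa\beta\to0$ and $A(1-t/\kappa)\sim2\theta^2a\ln a$ for fixed
$t>0$. For either choice of $\kappa'$, dominated convergence gives
$q\sim\theta^2ae^{2\kappa}$, so $q\theta^2a\to e^{2\nu}$. The function
$\psi(n')=q\int\omega(n)D(n,n')\,dn$ is therefore bounded uniformly in $a$,
and
\begin{equation}
\int\psi\,\omega\to e^{2\nu}\int_0^\infty\!\!\int_0^\infty
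e^{-t-t'}\,\frac{t+t'}{t\vee t'}\,dt\,dt'=e^{2\nu}\ln4\,.
\label{loop}
\end{equation}

The first two terms of Eq.~(\ref{Q}) have total integral
$O(e^\kappa\sup A)=o(q)$. So if $\rho\ge1$, then
$f\le\omega\int\psi f+f_1$, with $f_1\ge0$ and $\int f_1=o(1)\int f$.
Integrating this inequality shows that $\int f\le(1+o(1))\int\psi f$.
Integrating it against $\psi$ then shows that $\int\psi\omega\ge1-o(1)$.

If $\rho\le1$, restrict $\omega$ to $[0,1/2]$ and the integral defining $q$ to
$[1/2,1]$. This does not alter the limit (\ref{loop}). Equation~(\ref{Q}) now
gives $f\ge\omega\int\psi f$, whence $\int\psi\omega\le1$. Thus, for large
$a$, we have $\rho<1$ if $e^{2\nu}\ln4<1$ and $\rho>1$ if $e^{2\nu}\ln4>1$.
This proves Eq.~(\ref{asym}).

(v) We next couple the branching process to a search of the web. For the
moment, let the web consist of species 1 and 2 and a Poisson number of others,
with mean $S$. To {\it query} a position is to reveal all unknown species
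whose diets contain it. To query a diet is to reveal the positions of all
unknown species lying in it, leaving their diets hidden. Given the history,
the unknown species form a Poisson process on the region that no query has
examined \cite{LP}. The hidden diets are independent, and each has law $\mu_n$
conditioned to miss the positions queried before its species was found.

Initially the four halves of species 1 and 2 are pending roots, with the diets
hidden. To {\it open} a root, we reveal and query it, query the halves so
found, and continue until none is left. The other halves of the species found
are its children and become pending. We call the point 0, all root positions,
and all opened root diets {\it reserved}. Two rules keep the guilds apart:
\begin{itemize}
\item A root diet longer than $\Delta$, or within $2\Delta$ of a reserved
place, is {\it skipped}. It is neither queried nor reserved.
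\item An opening is {\it abandoned} as soon as its guild spans more than
$\Delta$, has more than $\ln^2S$ members, or yields a child position within
$2\Delta$ of a reserved place or of another child position.
\end{itemize}
Both cases count as openings without children. With probability $1-O(\Delta)$,
the two initial positions and 0 are more than $2\Delta$ apart. All reserved
places then remain so, and every queried half lies within $\Delta$ of its
root.

Consider a search with at most $J\le S^{2/3}$ openings. We claim that, given
the history, the next opening is not abandoned and has the same children as a
free guild, except with probability
\begin{equation}
\delta_J=KJS^{-1}\ln^6S\,.
\label{delta}
\end{equation}
There are at most $KJ\ln^2S$ reserved places and queried positions. The set
$Z$ within $3\Delta$ of the currently reserved places thus has length at most
$KJ\Delta\ln^2S$, and it contains all queried diets. Build the free guild by
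the same sequence of queries, giving each of its positions an independent
diet. The real answers are obtained by deleting the species that an earlier
query would have found. By Eq.~(\ref{tail}), we may assume that the caps on
span and size are respected. A discrepancy then requires one of four events:
\begin{itemize}
\item The unconditioned root diet contains a queried position.
\item The root diet contains a free position in $Z$ before being reserved.
This covers the skipping of a root whose free guild has children.
\item A species found through its diet has its position in $Z$, or within
$2\Delta$ of another such position.
\item A species found through its position has a diet containing a queried
position.
\end{itemize}
Since $\mu_n(u\in I)\le2\epsilon$, the root and each of the at most $\ln^2S$
queries cause such an event with probability at most $KJS^{-1}\ln^4S$. This
proves the claim.

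Call the search {\it faithful} if no opening is abandoned, all skipped diets
have length at most $\Delta$ and contain no position of the web, and no diet
still hidden at the end contains a queried position. By the same estimates, an
opening skips a long or nonempty diet with probability at most $K\delta_J$.
The condition on hidden diets fails with probability at most
$K\epsilon J^2\ln^4S$. So, except with probability $KJ\delta_J$, the search is
faithful and coincides with the branching process of free guilds.

In a faithful search every opened guild is a complete guild of the web. A
missed adjacency would have to join a queried half to a half of a species
already known. Such a half is either still hidden at the end, or skipped, or
within $\Delta$ of a different reserved place. Faithfulness excludes the first
two cases, and separation excludes the third.

These estimates carry over to exactly $S$ species. Every failure event below
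is decided by a search, including a final check of hidden and skipped diets,
that examines a region of probability $o(1)$. Given the search, the number of
unknown species is Poisson with mean at least $S/2$, so it takes any given
value with probability at most $K/\sqrt S$. The total equals $S$ with
probability at least $c/\sqrt S$. Conditioning on the total therefore
multiplies failure probabilities by at most $K$. For a faithful search with
bounded $J$, the factor tends to one by Stirling's formula.

(vi) We now bound the distance $d_{12}$ from below. The {\it clock} $t$ of a
root is the sum of the delays along its ancestry. Take $\theta<1/\lambda$. The
function $\Psi=\sum_{i\ge0}T_\theta^i1$ is continuous and obeys
$T_\theta\Psi=\Psi-1$. By Eq.~(\ref{conv}), $T_{\theta,S}\Psi\le\Psi-1/2$ for
large $S$. Hence $\E\sum\theta^t\le K$, where the sum runs over all roots of
the free process.

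Fix a small $\gamma>0$, and let
$t_0=\lfloor(1/2-2\gamma)\ln S/\ln(1/\theta)\rfloor$. By Markov's inequality,
with probability tending to one at most $J=S^{1/2-\gamma}$ roots have clock at
most $t_0$. Open them all. Since $J\delta_J\to0$, the search is faithful with
probability tending to one. By induction on the distance, every species within
$t_0$ of species 1 is then found among its descendants, with clock no larger
than its distance. The same holds for species 2. The two families are
disjoint, so $d_{12}>2t_0$.

(vii) For the upper bound, take $1/\lambda<\theta<1$, so that
$\rho(\theta)>1$, and let $h$ be the eigenfunction of $T_\theta$. By
Eq.~(\ref{dom}), we can choose $0<\eta<\max h$ so small that $\phi=h-\eta$
satisfies
\begin{equation}
T_\theta\phi\ge\phi+\eta\,,\qquad T_1\phi\ge\phi+\eta\,.
\label{drift}
\end{equation}
The search proceeds in three stages.

In the first stage, we open $j\le\ln^2S$ roots in each of the two families. In
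the free process, the sum of $\phi$ over the pending roots of a family has
increments of conditional mean at least $\eta/2$, by Eqs.~(\ref{conv}) and
(\ref{drift}). The increments have uniformly exponential tails by
Eq.~(\ref{tail}). Chernoff's bound and step (v) give the following
alternative, except with probability
\begin{equation}
\pi_j=Ke^{-cj}+Kj^2S^{-1}\ln^6S\,.
\end{equation}
Either one family is exhausted and $d_{12}=\infty$, or each family has at most
$Kj$ pending roots, with clocks at most $Kj$ and with $\sum\phi\ge cj$. We
continue in the latter case.

In the second stage, call the pending roots with $\phi>0$ {\it live} and reset
their clocks to zero. In each family, perform $J=\lceil\sqrt S\ln S\rceil$
openings, always choosing a live root with the smallest clock. A child becomes
live if it has $\phi>0$ and its guild has at most $\ell$ children, where
$\ell$ is a large constant. Let $W_\theta=\sum\theta^t\phi$ and
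$W_1=\sum\phi$, summed over the live roots of one family. Opening a root with
clock $t$ changes $W_\theta$ by $\theta^tU$ and $W_1$ by at least $U$, where
$|U|\le K$. By Eqs.~(\ref{tail}), (\ref{conv}), (\ref{delta}) and
(\ref{drift}), the conditional mean of $U$ is at least $\eta/2$ once $\ell$
and $S$ are large.

It follows that $e^{-cW_\theta}$ is a supermartingale for small $c$. Hence
$W_\theta\ge1$ throughout, except with probability $Ke^{-cj}$. By Azuma's
inequality, $W_1\ge\eta J/4$ at the end, except with probability $e^{-cJ}$.
Each family then has between $cJ$ and $KJ$ live roots. Their smallest clock
obeys $KJ\theta^{t_{\min}}\ge1$. All their parents have clocks at most
$t_{\min}$, so no live clock exceeds
\begin{equation}
t_{\min}+\ell\le\frac{\ln J}{\ln(1/\theta)}+K\,.
\end{equation}

In the third stage, we join the families. Choose a nonzero continuous
$\chi\ge0$ supported on $\{(n,\dn):n>3/4\}$ for the first family, and on
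$\{(u,\up):1/4<u<1/2\}$ for the second. The set $\{\phi\ge0\}$ is compact and
contains no degenerate type. By Eq.~(\ref{irred}), the sum of $T_1^i\chi$ over
the live roots is therefore at least $cJ$ for some $i\le4$. If $i>0$, open all
these roots and keep the children of guilds below a sufficiently large
constant size. By Eqs.~(\ref{tail}), (\ref{conv}) and (\ref{delta}) and
Azuma's inequality, the sum of $T_1^{i-1}\chi$ over these at most $KJ$
children is at least $cJ/2$, except with probability exponentially small in
$J$. After at most four repetitions, each family has at least $cJ$ pending
roots in its target set.

The first family now has $cJ$ independent hidden diets with labels above
$3/4$. The second has $cJ$ reserved positions $u\in(1/4,1/2)$. For each such
diet and position, Eq.~(\ref{cover}) gives
$\mu_n(u\in I,\,|I|\le\Delta)\ge\epsilon/2$. By separation, these events are
disjoint for different $u$. They also imply that $I$ misses every queried
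position, so the conditioning does not lower their probabilities. The chance
that no link joins the families is thus at most
$e^{-cJ^2/S}\le e^{-c\ln^2S}$. We conclude that, except with probability
$K\pi_j$, either a family is exhausted in the first stage and $d_{12}=\infty$,
or
\begin{equation}
d_{12}\le\frac{\ln S}{\ln(1/\theta)}+K(j+\ln\ln S)\,.
\label{upper}
\end{equation}

(viii) It remains to count connected pairs, for which we follow a standard
argument \cite{Hofstad}. Let $F_j$ be the fraction of species in components of
size at least $j$. Let $\zeta_j$ be the probability that the limiting process
has more than $j$ roots, so that $\zeta_j\downarrow\zeta$. For fixed $j$,
steps (ii) and (v) give $\E F_j\to\zeta_j$ and $\E F_j^2\to\zeta_j^2$. Hence
$F_j\to\zeta_j$ in probability.

If $\rho(1)\le1$, Eq.~(\ref{dom}) shows that the mean generation sizes are
bounded. Each root is childless with probability at least $e^{-a}$, so the
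generation sizes diverge on survival. By Fatou's lemma $\zeta=0$, and all
components have size $o(S)$.

If $\rho(1)>1$, Eq.~(\ref{drift}) makes $\exp(-c\sum\phi)$, summed over
pending roots, a supermartingale of the limiting process. A root with $\phi>0$
then dies out with probability at most $e^{-c\phi}<1$, so $\zeta>0$. The
fraction $F$ of connected pairs is at most $F_j^2+o(1)$. By step (vii), its
mean is at least $\zeta_j^2-Ke^{-cj}-o(1)$. Letting $j\to\infty$ shows that
$F\to\zeta^2$ in probability. The fraction $G$ of species in the largest
component obeys $G\le F_j+o(1)$ and $F\le GF_j+o(1)$, so $G\to\zeta$.

Now use step (vi), and Eq.~(\ref{upper}) with $j=\lceil\sqrt{\ln S}\rceil$,
and let $\theta\to1/\lambda$ and $\gamma\to0$. This places all but $o(S^2)$
connected pairs at distance $(1+o(1))\ln S/\ln\lambda$. To control the
average, take $j$ to be a large multiple of $\ln S$, so that
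$\pi_j\le KS^{-1}\ln^8S$. With probability tending to one, at most $S^{1.1}$
connected pairs are then farther apart than $K\ln S$. A shortest path of
length $\lceil K\ln S\rceil+i$ contains at least $i^2/2$ such pairs, so every
finite distance is $O(S^{0.55})$. These pairs add $O(S^{1.65})$ to the sum of
distances, and the other atypical pairs add $o(S^2\ln S)$. This completes the
proof of Eq.~(\ref{main}).

We now compare with the generalized cascade model \cite{Stouffer}. In its
exponential version, a species eats each species of lower niche value
independently with probability $\min(1,\epsilon\xi)$. Again
$(p,p')/\epsilon\to(n\xi,1-n)$, so Eqs.~(\ref{joint}) and (\ref{link}) hold
unchanged. This web is an inhomogeneous random graph with types $(n,\xi)$ and
kernel $a\xi{\bf 1}\{n>n'\}+a\xi'{\bf 1}\{n'>n\}$. Its typical distance is
$\ln S/\ln\lambda_{\rm gc}$ to leading order, where $\lambda_{\rm gc}>1$ is
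the norm of the kernel \cite{note}. A function $f(n)+\xi\tilde f(n)$ is an
eigenfunction if
\begin{equation}
\lambda_{\rm gc}f(n)=a\int_n^1(f+2\tilde f)\,,\qquad
\lambda_{\rm gc}\tilde f(n)=a\int_0^n(f+\tilde f)\,.
\end{equation}
These equations are solved by $\tilde f=\sin(\pi n/4)$ and
$f=\cos(\pi n/4)-\sin(\pi n/4)$. The eigenfunction is positive and the kernel
is symmetric and square-integrable, so the eigenvalue is the norm. We obtain
\begin{equation}
\lambda_{\rm gc}=\frac{8z}{\pi}>2z\,.
\label{gc}
\end{equation}

Finally, we compute the clustering coefficient $C$, defined as the probability
that species 2 and 3 are linked given that both are linked to species 1. Let
$\epsilon\to0$. The conditioning event has probability asymptotic to
$\epsilon^2\,\E(n\xi+1-n)^2=4\epsilon^2/3$.

A triangle contains either a directed cycle or a species that eats the other
two. Suppose that a given species eats the other two, which have positions $u$
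and $u+\epsilon y$. By Eq.~(\ref{cover}), to leading order the lower of these
eats the upper with probability $\epsilon\,\E(\xi/2-|y|/u)_+$. The upper eats
the lower with probability $\epsilon$ minus the same amount. They are
therefore linked with probability asymptotic to $\epsilon$, for every $y$. By
Eq.~(\ref{limit}), with domination supplied by Eq.~(\ref{cover}), the triangle
has probability asymptotic to
\begin{equation}
\epsilon^3\int_0^1du\int_u^1dn\int_{-\infty}^{\infty}e^{-|y|/n}\,dy
=\tfrac23\,\epsilon^3\,.
\end{equation}
If a second species must also eat the other two, the integrand tends to zero.
Directed cycles also have probability $o(\epsilon^3)$, since the three
indicators in Eq.~(\ref{limit}) are incompatible. The three choices of top
species thus give $2\epsilon^3$ in total, and
\begin{equation}
C\sim\frac{3z}{S}\,.
\label{clust}
\end{equation}
In the generalized cascade model a triangle has probability asymptotic to
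$\epsilon^3\,\E\xi^2\,\E\xi=2\epsilon^3$ (see also Ref.~\cite{CSA}), so
Eq.~(\ref{clust}) holds there as well.

The central finding of this work is the distance law
(\ref{main})--(\ref{asym}). Together with Eqs.~(\ref{link}) and (\ref{clust}),
it completes the derivation of the five patterns of Ref.~\cite{CGA} from the
niche model. For $z\ge4$, it proves that the slope of $d$ against $\ln S$
differs from the random-graph value $1/\ln(2z)$, as simulations had indicated,
and that the slope is larger.

These results have two further consequences. First, agreement in degree
distributions and clustering does not place two food web models in one
universality class for distances. The niche and generalized cascade models
share Eqs.~(\ref{joint}), (\ref{link}) and (\ref{clust}), yet
$\lambda_{\rm gc}/\lambda\sim(4/\pi)\ln z$ is unbounded. Second, the
difference can be traced to contiguous diets. The predators of one species
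largely share their prey, so a path that reverses its trophic direction
reaches few new species. Growth must rely on long runs up or down the niche
axis, and these produce the factor $e^{2\kappa}$ in step (iv) and the
logarithm in Eq.~(\ref{asym}).

Our statements concern large model webs in which isolated and duplicate
species are retained, and we have analyzed no new data. The expansion
(\ref{asym}) is asymptotic and should not be used as a numerical estimate at
empirical linkage densities. There, $\lambda$ is determined by
$\rho(1/\lambda)=1$ and, for $z\ge4$, bounded by Eq.~(\ref{below}).

\begin{thebibliography}{99}
\bibitem{note} For independent, identically distributed types and an
irreducible, almost everywhere continuous kernel with $L^2$ operator norm
$1<\lambda_{\rm gc}<\infty$, Theorem 3.14 of Ref.~\cite{BJR} places all but
$o(S^2)$ connected pairs within distance $(1+o(1))\ln S/\ln\lambda_{\rm gc}$,
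in probability. The matching lower bound holds because the mean number of
paths of length $t$ between two given species is at most
$\lambda_{\rm gc}^t/S$.
\end{thebibliography}

\end{document}
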